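\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\bfA}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\liek}{\mathfrak k}
\newcommand{\lies}{\mathfrak s}
\newcommand{\lieb}{\mathfrak b}
\newcommand{\liep}{\mathfrak p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Oo}{O}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
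\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Integral structures generated by harmonic forms]
{Integral structures on cusp forms for $\GL(n)$\\ generated by harmonic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Januszewski constructed canonical $1/N$-integral structures on spaces of
cohomological cusp forms for $\GL(n)$ over totally real and CM fields, using
twisted $\mathcal D$-modules over schemes. We give a short proof of his theorem,
at finite and at infinite level. The integral structure is generated over the
integral Lie algebra by the coefficients of the harmonic forms which represent
integral cohomology classes in bottom degree. Beyond classical facts on complex
representations and cuspidal cohomology, the proof uses only elementary algebra.
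\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

Let $F$ be a totally real or a CM field, and let $\pi=\pi_\infty\otimes\pi_f$ be a
cohomological cuspidal automorphic representation of $G=\res_{F/\QQ}\GL_n$. The
finite part $\pi_f$ occurs in the cohomology of arithmetic groups, and so acquires
rational and integral structures \cite{clozel}. To obtain such structures on the
cusp forms themselves, one also has to deal with the Harish-Chandra module $A$ of
$\pi_\infty$.

Over number fields this was done by Januszewski \cite{janrat}. For $F=\QQ$, Harder
\cite{harder} built integral models of $A$ with an integral version of parabolic
induction. The general result is the main theorem of \cite{jan} (Theorem 5.1.12,
and Theorem 5.1.26 at finite level). It states that the cusp forms belonging to a
Galois orbit of weights have a canonical model over $\ZZ[1/N]$, $N=2|d_F|$, whose
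relative Lie algebra cohomology in bottom degree $t_0$ recovers integral cuspidal
cohomology.

The difficult part of the proof in \cite{jan} is archimedean. One needs a
projective model of $A$ over the $N$-integers $R$ of the field of rationality of
the weight, with finitely generated cohomology. It is supplied by Hayashi and
Januszewski \cite{hj}, who develop twisted $\mathcal D$-modules over schemes,
descend closed orbits and line bundles on flag schemes, and compare the resulting
direct images with cohomological induction. Projectivity rests on a further paper
of Hayashi \cite{hayfil}.

We prove the same theorem (Theorem \ref{thm:main}) without these tools. The
harmonic representative of a cuspidal class of degree $t_0$ with coefficients in
$V$ is a linear map
\[
\omega\colon\quad
T=\textstyle\bigwedge^{t_0}\bigl(\lieg/(\lies+\liek)\bigr)\otimes V_R^\vee
\;\longrightarrow\;\{\text{cusp forms}\},
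\]
where $V_R$ is a lattice in $V$ and the Lie algebras are taken over $\ZZ[1/N]$.
Our model is
\[
\sum_{\omega\ \text{integral}}U(\lieg)\cdot\omega(T).
\]
Its study reduces to that of $A_R=U(\lieg)\cdot c(T)\subseteq A$, where
$c\colon T\to A$ spans the cohomology of $A\otimes V$ in degree $t_0$. The main
point is that applying $U(\lieg)$ does not create unbounded denominators. Indeed,
$A$ carries a linear form $\ell\neq0$ on which the Borel subalgebra $\lieb$ acts
by an integral weight, and $\lieg=\lieb+\liek$ holds integrally. Hence $\ell(A_R)$
is finitely generated. This forces the cohomology of $A_R$ to be exactly $Rc$, and
projectivity then follows from Jacobson's density theorem. In particular, the
normalization of $V_R$ which is assumed in \cite{jan} becomes unnecessary. The
proof also covers the particular model considered there (Remark
\ref{rmk:comparison}).

No result of \cite{harder,hayfil,hj,janrat,jan} is used, but several ideas are
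borrowed. The description of the global model as the tensor product of an
archimedean model with integral cohomology, the treatment of signs, and the use of
the \'etaleness of $R$ come from \cite{jan}; our section \ref{sec:global} is a
shorter arrangement of that argument. Descent by means of a multiplicity one
property is classical. It appears in \cite[Proposition 3.1]{clozel} at finite
places, and in \cite[Proposition 5.8]{janrat} and \cite{hayrat} for $K$-types.
Looking for integrality in real parabolic induction is Harder's idea
\cite{harder}; we retain from it only the linear form $\ell$. The definition of
$A_R$ imitates that of the minimal admissible lattice in a highest weight module
\cite{steinberg}.

\subsection*{Outline of the paper}
Section \ref{sec:complex} states the classical results which we quote. Section
\ref{sec:local} constructs the archimedean model. Section \ref{sec:global}
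defines the global model and proves the main theorem.

\section*{Notation}

Write $x\mapsto\bar x$ for complex conjugation on $F$ and $d_F$ for the
discriminant. Put $N=2|d_F|$ and $\Lambda=\ZZ[1/N]$. Let $F'\subseteq\CC$ be the
Galois closure of $F$ and $R'=\OO_{F'}[1/N]$. For every subfield $E\subseteq F'$
the ring $\OO_E[1/N]$ is finite \'etale over $\Lambda$.

We consider the smooth $\Lambda$-group schemes
\[
G=\res_{\OO_F[1/N]/\Lambda}\GL_n,\qquad
K=\{g\in G\mid{}^t\bar g\,g=1\},\qquad S=\GL_1\subseteq G\ \text{(scalars)},
\]
with Lie algebras $\lieg,\liek,\lies$ over $\Lambda$. The upper triangular
matrices form $\lieb\subseteq\lieg$, and $U(\lieg)$ is the enveloping algebra over
$\Lambda$. Put $K_\infty=K(\RR)$, and let $\pi_\circ^G$ be the constant group
scheme of $\pi_0(K_\infty)$, an elementary abelian $2$-group.

A $(\lieg,K)$-module over a $\Lambda$-algebra is a module with a linear action of
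$\lieg$ and a linear coaction of the coordinate ring of $K$, compatible in the
usual way. Over $\CC$ this is the same as a $(\lieg_\CC,K_\infty)$-module.
Following \cite{jan}, a \emph{locally algebraic} module is a
$(\lieg,K\times\pi_\circ^G)$-module, and $K_\infty$ acts on its complexification
through both factors.

For a subring $R\subseteq\CC$, an \emph{$R$-form} of a complex vector space $Y$ is
an $R$-submodule $Y'$ with $\CC\otimes_RY'=Y$. Our rings $R$ are Dedekind domains
or fields, so $Y'$ is flat. By \emph{descent} we mean the following fact
\cite[\S10]{bourbaki}. If a subgroup $\Gamma\subseteq\Aut(\CC)$ has fixed field
$k$ and $Y$ is a $k$-vector space, then every $\Gamma$-stable complex subspace of
$\CC\otimes_kY$ is spanned by its intersection with $Y$.

\section{Cohomological representations over $\CC$}\label{sec:complex}

\subsection{Coefficient systems}

An irreducible rational representation $V$ of $G_\CC$ is \emph{pure} if
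$\overline V^\vee\cong V\otimes\eta$ for a $\QQ$-rational character $\eta$ of $G$.
Thus $V$ is essentially self-dual in the totally real case and essentially
conjugate self-dual in the CM case. Purity is preserved by $\Aut(\CC)$.

Fix a pure $V$, with field of rationality $E\subseteq F'$. Put $R=\OO_E[1/N]$, and
fix a finitely generated $R$-form $V_R$ of $V$ on which the group scheme $G$ acts.
We write $W$ for $V_R$ regarded as a $\Lambda$-module. Then
\[
W_\CC=\bigoplus_{\sigma\colon E\to\CC}{}^\sigma V,\qquad
{}^\sigma V=\CC\otimes_{\sigma,R}V_R .
\]
The ${}^\sigma V$ are pairwise non-isomorphic, so their infinitesimal characters
are distinct.

For a $(\lieg,K)$-module $X$ on which $\lies$ acts trivially,
$H^\bullet(\lieg,\lies,K;X)$ is the cohomology of the standard complex
\[
C^\bullet(X)=\Hom_K\bigl(\textstyle\bigwedge^\bullet(\lieg/(\lies+\liek)),X\bigr).
\]
The $\Lambda$-module $\lieg/(\lies+\liek)$ is free, and invariants form the kernel
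of a linear map. Hence $C^\bullet$ preserves injections and commutes with
tensoring by a flat module with trivial action. The cohomology of a locally
algebraic module means that of its $\pi_\circ^G$-invariants. Put
\[
t_0=\begin{cases}[F:\QQ]\,\lfloor n^2/4\rfloor,&F\ \text{totally real},\\
[F:\QQ]\,n(n-1)/4,&F\ \text{CM},\end{cases}
\]
and
\[
T=\textstyle\bigwedge^{t_0}(\lieg/(\lies+\liek))\otimes_\Lambda\Hom_R(V_R,R).
\]
This is a finitely generated $R$-module with an action of $K$, and for $X$ over
$R$ we have
\begin{equation}\label{eq:cochains}
C^{t_0}(X\otimes_RV_R)=\Hom_{R,K}(T,X).
\end{equation}

\subsection{Tempered cohomological modules}

We call a module \emph{essentially tempered} if its twist by some real power of
$|N_{F/\QQ}\det|$ is tempered. The letter $\varepsilon$ always denotes a character
of $\pi_0(K_\infty)=\pi_0(G(\RR))$.

\begin{theorem}[Tempered cohomological modules]\label{thm:tempered}
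Let $V$ be pure.
\begin{itemize}
\item[(i)] Up to isomorphism there is exactly one irreducible essentially tempered
$(\lieg_\CC,K_\infty)$-module $A(V)$ with
$H^\bullet(\lieg,\lies,K;A(V)\otimes V)\neq0$. It has the infinitesimal character
of $V^\vee$. The differentials of $C^\bullet(A(V)\otimes V)$ vanish, and its first
non-zero term lies in degree $t_0$ and is one-dimensional.
\item[(ii)] The twists $A(V)\otimes\varepsilon$ are all isomorphic for $n$ even,
and pairwise non-isomorphic for $n$ odd.
\item[(iii)] If a cuspidal automorphic representation has the infinitesimal
character of $V^\vee$, its archimedean component is one of these twists.
\item[(iv)] $A(V)$ is obtained by unnormalized induction from a block upper
triangular subgroup $P\subseteq G(\RR)$ and a module $D$ for its diagonal blocks.
Here $D$ is an exterior tensor product of characters of $\RR^\times$ or
$\CC^\times$ and of essentially discrete series modules of $\GL_2(\RR)$.
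\end{itemize}
\end{theorem}

See \cite[\S3.5, Lemmes 3.14 and 4.9]{clozel}, \cite[II.3.1, III.5.1]{bw}, and the
summary in \cite[\S2]{raghuram}. Statement (iv) holds for all irreducible
essentially tempered representations of general linear groups, cf.\ \cite{knapp}.

Let $\liep_\CC$ be the complexified Lie algebra of $P$. Evaluation at the identity
is a surjection $\ev\colon A(V)\to D$ of $(\liep_\CC,K_\infty\cap P)$-modules.
Frobenius reciprocity \cite[Theorem 4.9]{hs} says that composition with $\ev$ is a
bijection
\begin{equation}\label{eq:frobenius}
\Hom_{\lieg_\CC,K_\infty}(X,A(V))\cong\Hom_{\liep_\CC,K_\infty\cap P}(X,D)
\end{equation}
for every Harish-Chandra module $X$.

\subsection{Cusp forms and cuspidal cohomology}\label{sec:cuspidal}

Fix a set $\Sigma$ of characters $\varepsilon$ as follows. For $n$ odd it contains
all of them. For $n$ even it consists of a single, arbitrary one. In the language
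of \cite[\S4.3]{jan}, this is the choice of one representative in each tempered
cohomological type of weight $V$.

Let $\cS^\sigma$ be the space of $K_\infty$-finite cusp forms on
$G(\QQ)\backslash G(\bfA)$ with the infinitesimal character of ${}^\sigma V^\vee$.
It is a direct sum of irreducible representations, and distinct summands have
non-isomorphic finite parts \cite{shalika,js}. Let $\cS^\sigma_\varepsilon$ be the
sum of those with archimedean component $A({}^\sigma V)\otimes\varepsilon$. By
Theorem \ref{thm:tempered},
\[
\cS:=\bigoplus_\sigma\cS^\sigma=\bigoplus_{\varepsilon\in\Sigma}\cS_\varepsilon,
\qquad\cS_\varepsilon:=\bigoplus_\sigma\cS_\varepsilon^\sigma .
\]
This is the space of smooth $K_\infty$-finite vectors in the space
$L^2_0(\,\cdots;\omega_W)$ of \cite{jan}. We let $E$ act on $\cS^\sigma$ through
$\sigma$. For $\varepsilon,\varepsilon'\in\Sigma$, Wigner's lemma \cite[I.4.1]{bw}
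and Theorem \ref{thm:tempered} (i), (ii) give
\begin{equation}\label{eq:vanishing}
H^\bullet(\lieg,\lies,K;\cS^{\sigma'}_{\varepsilon'}\otimes{}^\sigma V
\otimes\varepsilon)=0
\quad\text{unless }(\sigma',\varepsilon')=(\sigma,\varepsilon).
\end{equation}

Put $\widehat V=\widehat\ZZ\otimes_\ZZ V_R$. Call a compact open subgroup
$K_f\subseteq G(\bfA_f)$ \emph{small} if it stabilizes $\widehat V$ and all groups
$G(\QQ)\cap gK_fg^{-1}$ are torsion free. Such subgroups are cofinal. For small
$K_f$ the manifold
\[
X_G(K_f)=G(\QQ)\backslash G(\bfA)/S(\RR)^0K_\infty K_f
\]
carries a local system $\widetilde V_{R,\varepsilon}$. Its sections over an open
set are the locally constant functions $s$, on the preimage of that set in
$G(\bfA)/S(\RR)^0K_\infty^0K_f$, with values in $E\otimes_RV_R$, such that
\[
s(\gamma gk)=\varepsilon(k)\,\gamma s(g),\qquad s(g)\in g_f\widehat V
\qquad(\gamma\in G(\QQ),\ k\in K_\infty).
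\]
As a sheaf of $\Lambda$-modules we denote it by $\widetilde W_\varepsilon$. Since
$X_G(K_f)$ has the homotopy type of a finite complex \cite{bs}, its cohomology
with these coefficients is finitely generated and commutes with flat extension of
scalars.

\begin{theorem}[Borel, Clozel, Franke]\label{thm:cuspidal}
The natural map
\[
H^\bullet(\lieg,\lies,K;\cS^{K_f}\otimes W_\CC\otimes\varepsilon)\to
\CC\otimes_\Lambda H^\bullet(X_G(K_f);\widetilde W_\varepsilon)
\]
is injective. Its image, the cuspidal cohomology, has the Eisenstein cohomology as
a complement. The projector $\pr$ onto cuspidal cohomology commutes with $E$, with
Hecke operators and with change of level, and it is defined over $\QQ$.
\end{theorem}

See \cite{borel}, \cite[Th\'eor\`eme 3.19]{clozel} and
\cite[Theorems 18 and 20]{franke}, as well as \cite{fs}. The sign $\varepsilon$ is
accounted for by replacing $K_\infty$ with $K_\infty^0$ and taking an eigenspace
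of $\pi_0(K_\infty)$.

Let $H_\varepsilon=\bigoplus_\sigma H^\sigma_\varepsilon$ be the direct limit over
$K_f$ of cuspidal cohomology in degree $t_0$, decomposed according to the action
of $E$. By \eqref{eq:cochains}, \eqref{eq:vanishing} and the vanishing of the
differentials,
\begin{equation}\label{eq:harmonic}
H_\varepsilon=\Hom_{R,K}(T,\cS_\varepsilon\otimes\varepsilon).
\end{equation}
We use this to identify a class $\omega\in H_\varepsilon$ with its harmonic
representative, an $R$-linear map $\omega\colon T\to\cS_\varepsilon$.

\section{Integral models at infinity}\label{sec:local}

Put $A=A(V)$, and choose a generator $c$ of the complex line $\Hom_{R,K}(T,A)$.

\subsection{A linear form of integral weight}

We use the coordinates $\lieg_\CC=\prod_{\iota\colon F\to\CC}M_n(\CC)$, in which
$X\in\lieg$ has the components $X_\iota=\iota(X)$.

\begin{lemma}\label{lem:ell}
There are a non-zero linear form $\ell\colon A\to\CC$, factoring through
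$\ev\colon A\to D$, and integers $m_{\iota,i}$ such that
\[
\ell(Xa)=\mu(X)\,\ell(a),\qquad\mu(X)=\sum_{\iota,i}m_{\iota,i}(X_\iota)_{ii}
\qquad(X\in\lieb_\CC,\ a\in A).
\]
In particular $\mu(\lieb)\subseteq R'$.
\end{lemma}

\begin{proof}
Embed each discrete series factor of $D$ into a principal series of $\GL_2(\RR)$
and evaluate at the identity. This gives a non-zero linear form on $D$ which
transforms under $\lieb_\CC$ by a character $\mu$. Let $\ell$ be its composite
with $\ev$. Then $\ell$ is a highest weight vector of weight $-\mu$ in the full
dual of $A$, which has the infinitesimal character of $V$. If $\lambda$ is the
highest weight of $V$, Harish-Chandra's theorem gives $-\mu=w(\lambda+\rho)-\rho$
for some element $w$ of the Weyl group. This weight is integral.
\end{proof}

\subsection{Galois conjugation}

For $\tau\in\Aut(\CC)$ and a complex $(\lieg,K)$-module $X$, put
${}^\tau X=\CC\otimes_{\tau,\CC}X$. The $\Lambda$-pair $(\lieg,K)$ acts on the
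second factor.

\begin{proposition}\label{prop:conjugation}
We have ${}^\tau A(V)\cong A({}^\tau V)$ for all $\tau\in\Aut(\CC)$.
\end{proposition}

\begin{proof}
Inside $G(\CC)=\prod_\iota\GL_n(\CC)$ we have
\[
K(\CC)=\{g\mid g_{\bar\iota}={}^tg_\iota^{-1}\ \text{for all }\iota\},\qquad
G(\RR)=\{g\mid g_{\bar\iota}=\overline{g_\iota}\ \text{for all }\iota\}.
\]
The action of $\tau$ on $G(\CC)$ and on $\lieg_\CC$ factors as $p\circ\tau_0$,
where $\tau_0$ applies $\tau$ to all matrix entries and
$(pg)_\iota=g_{\tau^{-1}\iota}$. Since $F$ is totally real or CM, the permutation
$\iota\mapsto\tau^{-1}\iota$ commutes with $\iota\mapsto\bar\iota$. So both $p$
and $\tau_0$ preserve $K(\CC)$. We may therefore transport modules along $p$
(linearly) and along $\tau_0$ (semilinearly), and
${}^\tau X={}^p({}^{\tau_0}X)$.

The map $p$ is an automorphism of the Lie group $G(\RR)$ which preserves
$K_\infty$, $S(\RR)$ and $|N_{F/\QQ}\det|$. Hence ${}^pA(V)\cong A({}^pV)$ by the
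uniqueness in Theorem \ref{thm:tempered} (i). Also ${}^{\tau_0}V\cong V$, by
highest weights. It remains to show that ${}^{\tau_0}A\cong A$.

The map $\tau_0$ preserves $\liep_\CC$ and the complexification of each diagonal
block of $P$. Among the irreducible modules of its block, each factor of $D$ is
determined by two data: the action of the center of the Lie algebra, and the
restriction to the compact group $\Oo(1)$, $\Un(1)$ or $\Oo(2)$. The center acts
by a restriction of $\mu$, which is $\tau_0$-invariant because the $m_{\iota,i}$
are integers. Every irreducible representation of these three compact groups has a
character which is a polynomial over $\QQ$ in our matrix coordinates, so it is
$\tau_0$-invariant too. Hence ${}^{\tau_0}D\cong D$.

Transporting $\ev$ now gives a non-zero map ${}^{\tau_0}A\to D$. By
\eqref{eq:frobenius} we get a non-zero map ${}^{\tau_0}A\to A$. Both modules are
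irreducible, so it is an isomorphism.
\end{proof}

\subsection{The model generated by the cocycle}

\begin{definition}[Normalized forms]\label{def:normalized}
A $(\lieg,K)$-stable $R$-form $A'\subseteq A$ is called \emph{normalized} if
$\Hom_{R,K}(T,A')=Rc$.
\end{definition}

\begin{proposition}[Existence]\label{prop:existence}
The module $A_R:=U(\lieg)\cdot c(T)$ is a normalized form of $A$.
\end{proposition}

\begin{proof}
Put $Q=U(\lieg)\otimes_\Lambda T$ and consider the $K$-equivariant map
\[
q\colon\CC\otimes_RQ\to A,\qquad z\otimes u\otimes\xi\mapsto z\,u\,c(\xi).
\]
The image $A_R$ of $Q$ is $(\lieg,K)$-stable. As $A$ is irreducible, $q$ is
surjective.

Let $\tau\in\Aut(\CC/E)$. Proposition \ref{prop:conjugation} provides a
$\tau$-semilinear bijection $j\colon A\to A$ commuting with $(\lieg,K)$. Then
$j\circ c$ lies in $\Hom_{R,K}(T,A)=\CC c$, so after rescaling $j$ we have
$j\circ c=c$. This implies $j\circ q=q\circ(\tau\otimes1)$. Thus $\ker q$ is
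stable under $\Aut(\CC/E)$, and by descent it is defined over $E$. Hence
$A_E:=E\cdot A_R$ is an $E$-form of $A$, and $A_R$ is an $R$-form.

A strictly lower triangular $X\in\lieg$ is the sum of ${}^t\bar X\in\lieb$ and
$X-{}^t\bar X\in\liek$. So $\lieg=\lieb+\liek$, and reordering monomials gives
$U(\lieg)=U(\lieb)U(\liek)$. As $c(T)$ is stable under $\liek$, we obtain
$A_R=U(\lieb)\cdot c(T)$. By Lemma \ref{lem:ell},
\begin{equation}\label{eq:bound}
0\neq\ell(A_R)\subseteq R'\cdot\ell(c(T)).
\end{equation}
Therefore $\ell(A_R)$ is a non-zero finitely generated $R$-submodule of $\CC$.

Now let $z\in\CC$ satisfy $z\,c(T)\subseteq A_R$. Then $z\in E$, because $A_E$ is
an $E$-form. Moreover $zA_R\subseteq A_R$, because $c(T)$ generates $A_R$. So
multiplication by $z$ preserves $\ell(A_R)$, and $z$ is integral over $R$. Hence
$z\in R$.
\end{proof}

Every normalized form $A'$ contains $c(T)$. Consequently
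$A_R\subseteq A'\subseteq A_E$.

\subsection{Projectivity and cohomology}

\begin{proposition}\label{prop:projective}
Let $A'$ be a normalized form.
\begin{itemize}
\item[(i)] $A'$ is a projective $R$-module.
\item[(ii)] For every torsion-free $R$-module $M$, the map $m\mapsto c\otimes m$
is an isomorphism
\[
M\cong H^{t_0}(\lieg,\lies,K;(A'\otimes_RM)\otimes_RV_R).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $\cU$ be the ring of endomorphisms of $A$ generated by $R'$, $\lieg$ and
$K(R')$. It preserves $R'A'=R'\otimes_RA'$. The group $K(R')$ meets every
component of $K(\CC)$: the latter is connected in the CM case, and
$K_{R'}=\Oo(n)^{[F:\QQ]}$ in the totally real case. So $A$ is a simple
$\CC\cU$-module with only scalar endomorphisms. It follows that its $F'$-form
$F'A'$ is a simple $\QQ\cU$-module with endomorphism ring $F'$.

Let $a_1,a_2,\dots$ be an $E$-basis of $A_E$, and let $\xi_1,\dots,\xi_r$ generate
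$T$ over $R$. Put $A'_m=A'\cap\sum_{k\leq m}Ea_k$. For fixed $m$, Jacobson's
density theorem gives an integer $d\geq1$ and elements $u_{ij}\in\cU$ with
\[
u_{ij}a_k=d\,\delta_{ik}\,c(\xi_j)\qquad(1\leq i,k\leq m,\ 1\leq j\leq r).
\]
If $a=\sum_kx_ka_k$ lies in $A'_m$, then
\[
dx_i\,c(\xi_j)=u_{ij}a\in R'A'\cap EA'=A'.
\]
The last equality holds because $A'$ is flat and $R'\cap E=R$. Since $A'$ is
normalized, $dx_i\in R$. Hence $A'_m\subseteq d^{-1}\sum_{k\leq m}Ra_k$ is finitely
generated. The quotients $A'_m/A'_{m-1}$ are then finitely generated and torsion
free, hence projective, and $A'$ is isomorphic to their direct sum. This proves
(i).

The complex $C^\bullet(A'\otimes_RV_R)$ embeds into $C^\bullet(A\otimes V)$, so
its differentials vanish. Its term of degree $t_0$ is $Rc$ by
\eqref{eq:cochains}. Tensoring with the flat module $M$ gives (ii).
\end{proof}

\section{Canonical integral structures on cusp forms}\label{sec:global}

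\subsection{Integral cuspidal cohomology}

To treat all levels at once, we let $K_f$ be either a small compact open subgroup
(\emph{finite level}) or the trivial group (\emph{infinite level}). The cohomology
of $X_G(1)$ means the direct limit over finite levels. Put
\[
M_\varepsilon(K_f)=\pr H^{t_0}(X_G(K_f);\widetilde W_\varepsilon)
\subseteq H_\varepsilon^{K_f}.
\]
By Theorem \ref{thm:cuspidal} this is an $R$-submodule and a $\Lambda$-form of
$H_\varepsilon^{K_f}$. At finite level it is finitely generated, hence projective
over $R$. The module $M_\varepsilon(1)$ is the directed union of those of finite
level.

The integral Hecke algebra $\cH(K_f)$ is generated by the operators $x[K_fgK_f]$
with $x\in E$, $g\in G(\bfA_f)$ and $xg\widehat V\subseteq\widehat V$. If
$K_fgK_f=\bigsqcup_ig_iK_f$, such an operator is induced by
$s\mapsto\sum_ix\,s(\,\cdot\,g_i)$. Since $xg_i\widehat V\subseteq\widehat V$,
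this correspondence respects integral sections. So $\cH(K_f)$ preserves
$M_\varepsilon(K_f)$.

\subsection{The canonical isomorphism}

\begin{lemma}\label{lem:Phi}
There is an isomorphism of $(\lieg,K)\times G(\bfA_f)$-modules over
$\CC\otimes_\QQ E$,
\[
\Phi\colon A_E\otimes_EH_\varepsilon\to\cS_\varepsilon\otimes\varepsilon,
\]
such that
\begin{equation}\label{eq:Phi}
\Phi(c(\xi)\otimes\omega)=\omega(\xi)\qquad(\xi\in T,\ \omega\in H_\varepsilon).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\sigma$ and put $B=\CC\otimes_{\sigma,E}A_E$. Proposition
\ref{prop:conjugation}, applied to an extension of $\sigma$ to $\CC$, shows that
$B\cong A({}^\sigma V)$. So $1\otimes c$ spans the line $\Hom_{R,K}(T,B)$. For a
direct sum $Y$ of copies of $B$, consider
\begin{align*}
\Hom_{\lieg_\CC,K_\infty}(B,Y)&\to\Hom_{R,K}(T,Y),&f&\mapsto f\circ(1\otimes c),\\
B\otimes_\CC\Hom_{\lieg_\CC,K_\infty}(B,Y)&\to Y,&b\otimes f&\mapsto f(b).
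\end{align*}
Both maps are natural in $Y$ and commute with direct sums. By Schur's lemma they
are bijective for $Y=B$, hence in general. Take
$Y=\cS_\varepsilon^\sigma\otimes\varepsilon$, use \eqref{eq:harmonic}, and sum
over $\sigma$.
\end{proof}

\subsection{The canonical integral structure}

\begin{definition}[Integral structure on cusp forms]\label{def:L}
For a normalized form $A'$, put
\[
L_\varepsilon(K_f)=\Phi\bigl(A'\otimes_RM_\varepsilon(K_f)\bigr)
\subseteq\cS_\varepsilon^{K_f},\qquad
L(K_f)=\bigoplus_{\varepsilon\in\Sigma}L_\varepsilon(K_f).
\]
The \emph{canonical} integral structure is the one with $A'=A_R$.
\end{definition}

By \eqref{eq:Phi}, the canonical structure is given by
\begin{equation}\label{eq:canonical}
L_\varepsilon(K_f)=\sum_{\omega\in M_\varepsilon(K_f)}U(\lieg)\cdot\omega(T).
\end{equation}
This formula involves neither $c$ nor a preferred embedding of $E$. Since
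$R=\End_G(W)$, the canonical structure depends only on $W$ and $\Sigma$.

Let $\pi\subseteq\cS$ be irreducible. Its field of rationality $\QQ(\pi)$ is the
fixed field of the stabilizer in $\Aut(\CC)$ of the isomorphism class of $\pi_f$.
It is a number field \cite[Th\'eor\`eme 3.13]{clozel}. We write ${}^\tau\pi$ for
the cuspidal representation with finite part ${}^\tau\pi_f$. We write
$W_\varepsilon$ for $W$ with $\pi_\circ^G$ acting by $\varepsilon$.

\begin{theorem}[{cf.\ \cite[Theorems 5.1.12 and 5.1.26]{jan}}]\label{thm:main}
Let $F$ be totally real or CM, let $V$ be pure, and let $V_R$ and $\Sigma$ be as
in section \ref{sec:complex}. At every finite or infinite level $K_f$, the
canonical integral structure $L(K_f)$ has the following properties. So does the
structure attached to any other normalized form.
\begin{itemize}
\item[(a)] $L(K_f)$ is a
$(\lieg,K\times\pi_\circ^G)\times\prod_{\varepsilon\in\Sigma}\cH(K_f)$-module over
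$\Lambda=\ZZ[1/N]$. At finite level it is projective over $\Lambda$.
\item[(b)] The map $\CC\otimes_\Lambda L(K_f)\to\cS^{K_f}$ is a Hecke equivariant
isomorphism of $(\lieg_\CC,K_\infty)$-modules.
\item[(c)] Let $\pi\subseteq\cS^\sigma_\varepsilon$ be irreducible,
$\varepsilon\in\Sigma$, and put $\OO=\OO_{\QQ(\pi)}[1/N]$. Then
$\sigma(R)\subseteq\OO$, and
\[
\pi_\OO(K_f):=\pi\cap\bigl(\OO\otimes_\Lambda L(K_f)\bigr)
\]
is an $\OO$-form of $\pi^{K_f}$, projective at finite level. With
$V_\OO=\OO\otimes_{\sigma,R}V_R$, the natural map
\[
H^{t_0}(\lieg,\lies,K;\pi_\OO(K_f)\otimes_\OO V_{\OO,\varepsilon})
\to H_\varepsilon^\sigma
\]
is injective. Its image is the $\pi_f$-isotypic part of
$\pr H^{t_0}(X_G(K_f);\widetilde V_{\OO,\varepsilon})$.
\item[(d)] For $\tau\in\Aut(\CC)$, the map $\tau\otimes1$ on
$\CC\otimes_\Lambda L(K_f)$ induces an isomorphism
\[
\tau(\OO)\otimes_{\tau,\OO}\pi_\OO(K_f)\cong({}^\tau\pi)_{\tau(\OO)}(K_f).
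\]
\item[(e)] For $\varepsilon\in\Sigma$, the image of the natural map
\[
H^{t_0}(\lieg,\lies,K;L(K_f)\otimes_\Lambda W_\varepsilon)\to H_\varepsilon
\]
is the integral cuspidal cohomology $M_\varepsilon(K_f)$.
\item[(f)] $L(1)$ and $\pi_\OO(1)$ are the directed unions of the modules
$L(K_f)$ and $\pi_\OO(K_f)$ of finite level, compatibly with (b) and (d).
\end{itemize}
\end{theorem}

\begin{remark}[Comparison of models]\label{rmk:comparison}
In \cite{jan} one starts with the $R$-form $A'$ from \cite{hj}, and assumes $V_R$
chosen so that $H^{t_0}(\lieg,\lies,K;A'\otimes_RV_R)$ is free of rank one. If $c$
is taken to be a generator, then $A'$ is normalized, and Definition \ref{def:L}
returns the model of \cite{jan}. So Theorem \ref{thm:main} applies to that model
as well. It contains our canonical one; we do not claim that the two are equal.
\end{remark}

\begin{remark}[Conventions at infinite level]
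In \cite{jan} the Hecke algebra of infinite level is written as a limit of the
$\cH(K_f)$. We understand its action level by level: $\cH(K_f)$ acts on $L(K_f)$
by restrictions of operators in $\cH(1)$, and these preserve all of $L(1)$. One
cannot ask that averaging over $K_f$ preserve $L(1)$. Already for $\GL_1/\QQ$ and
trivial $V$ and $\varepsilon$, statement (e) forces $L_\varepsilon(1)$ to consist
of the locally constant $\Lambda$-valued functions on
$\widehat\ZZ^\times/\{\pm1\}$.

Also, \cite{jan} says that the map in (c) factors over integral cohomology. As in
the proof given there, we take this to refer to the image of integral cohomology
in cuspidal cohomology. At finite level the source of the map is projective, so
the map even lifts to $H^{t_0}(X_G(K_f);\widetilde V_{\OO,\varepsilon})$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\varepsilon\in\Sigma$ and write $M=M_\varepsilon(K_f)$. Since $A'$ is flat,
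$\Phi$ identifies $A'\otimes_RM$ with $L_\varepsilon(K_f)$.

\smallskip
\emph{Statements (a), (b) and (f).} Let $(\lieg,K)$ act on $A'$, let
$\pi_\circ^G$ act by $\varepsilon$, and let the $\varepsilon$-th copy of
$\cH(K_f)$ act on $M$. At finite level $M$ is projective over $R$, and so is $A'$
by Proposition \ref{prop:projective}. Their tensor product is then projective over
$R$, hence over $\Lambda$. This proves (a). Statement (b) follows from Lemma
\ref{lem:Phi} and
\[
\CC\otimes_\Lambda(A'\otimes_RM)=A'\otimes_RH_\varepsilon^{K_f}
=A_E\otimes_EH_\varepsilon^{K_f}.
\]
The action of $\pi_\circ^G$ cancels the twist by $\varepsilon$ in that lemma.
Statement (f) holds because $M_\varepsilon(1)$ is the directed union of the
$M_\varepsilon(K_f)$ of finite level.

\smallskip
\emph{Statement (e).} The $\pi_\circ^G$-invariants of
$L(K_f)\otimes_\Lambda W_\varepsilon$ are $L_\varepsilon(K_f)\otimes_\Lambda V_R$.
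As $R$ is \'etale over $\Lambda$, the multiplication $R\otimes_\Lambda R\to R$ is
the projection onto a direct factor. This gives a decomposition of
$(\lieg,K)$-modules
\[
L_\varepsilon(K_f)\otimes_\Lambda V_R
=\bigl(L_\varepsilon(K_f)\otimes_RV_R\bigr)\oplus Y .
\]
The complexification of the left side is the sum of the spaces
$(\cS_\varepsilon^{\sigma'})^{K_f}\otimes{}^\sigma V\otimes\varepsilon$. The first
summand accounts for those with $\sigma'=\sigma$, and $Y$ for the others. By
\eqref{eq:vanishing} the cohomology of $Y$ maps to zero. By Proposition
\ref{prop:projective} (ii), the cohomology of the first summand in degree $t_0$
consists of the cocycles $c\otimes\omega$ with $\omega\in M$. By \eqref{eq:Phi},
the image of $c\otimes\omega$ in $H_\varepsilon$ is $\omega$.

\smallskip
\emph{Statement (d).} Let $\Aut(\CC)$ act on
$H_\varepsilon=\CC\otimes_\Lambda M_\varepsilon(1)$ and on
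$\cS=\CC\otimes_\Lambda L(1)$ through the first factor. These actions commute with
$E$ and $G(\bfA_f)$, and $\tau\Phi(a\otimes\omega)=\Phi(a\otimes\tau\omega)$ for
$a\in A_E$. Distinct constituents of $\cS$ have non-isomorphic finite parts. So
the $\pi_f$-isotypic subspace $H_\varepsilon[\pi_f]$ lies in
$H^\sigma_\varepsilon$, and
\begin{equation}\label{eq:pi}
\pi=\Phi\bigl(A'\otimes_RH_\varepsilon[\pi_f]\bigr).
\end{equation}
Since $\tau H_\varepsilon[\pi_f]=H_\varepsilon[{}^\tau\pi_f]$, the map $\tau$
carries $\pi$ onto ${}^\tau\pi$. It also carries $\OO\otimes_\Lambda L(K_f)$ onto
$\tau(\OO)\otimes_\Lambda L(K_f)$, and $\tau\QQ(\pi)=\QQ({}^\tau\pi)$. Taking
intersections proves (d).

\smallskip
\emph{Statement (c).} The stabilizer of the class of $\pi_f$ in $\Aut(\CC)$
preserves $H_\varepsilon[\pi_f]$. As
$\tau H_\varepsilon^\sigma=H_\varepsilon^{\tau\sigma}$, it fixes $\sigma$, which
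shows that $\sigma(R)\subseteq\OO$. By descent,
\[
M_\pi:=(\OO\otimes_\Lambda M)\cap H_\varepsilon[\pi_f]
\]
is an $\OO$-form of $H_\varepsilon[\pi_f]^{K_f}$. Tensoring with the flat module
$A'$ preserves finite intersections, so \eqref{eq:pi} gives
\[
\pi_\OO(K_f)=\Phi(A'\otimes_RM_\pi).
\]
This is an $\OO$-form of $\pi^{K_f}$. At finite level it is projective, since
$M_\pi$ is then finitely generated and torsion free over $\OO$. By Proposition
\ref{prop:projective} (ii) and \eqref{eq:Phi}, the map in (c) is identified with
the inclusion $M_\pi\subseteq H_\varepsilon^\sigma$.

It remains to describe $M_\pi$. By \'etaleness, the homomorphism
$1\otimes\sigma\colon\OO\otimes_\Lambda R\to\OO$ is the projection onto a direct
factor. The corresponding idempotent projects $H_\varepsilon$ onto
$H_\varepsilon^\sigma$. Hence
\[
(\OO\otimes_\Lambda M)\cap H^\sigma_\varepsilon=\OO\otimes_{\sigma,R}M
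=\pr H^{t_0}(X_G(K_f);\widetilde V_{\OO,\varepsilon}),
\]
where the second equality is flat base change. The $\pi_f$-isotypic part of this
module is $M_\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{borel}
A.~Borel, \emph{Stable real cohomology of arithmetic groups II}, in: Manifolds and
Lie groups, Progr. Math. 14, Birkh\"auser, 1981, 21--55.

\bibitem{bs}
A.~Borel and J.-P.~Serre, \emph{Corners and arithmetic groups}, Comment. Math.
Helv. 48 (1973), 436--491.

\bibitem{bw}
A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and
representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{bourbaki}
N.~Bourbaki, \emph{Alg\`ebre}, Chapitre V, Masson, 1981.

\bibitem{clozel}
L.~Clozel, \emph{Motifs et formes automorphes: applications du principe de
fonctorialit\'e}, in: Automorphic forms, Shimura varieties, and $L$-functions I,
Academic Press, 1990, 77--159.

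\bibitem{franke}
J.~Franke, \emph{Harmonic analysis in weighted $L_2$-spaces}, Ann. Sci. \'Ecole
Norm. Sup. (4) 31 (1998), 181--279.

\bibitem{fs}
J.~Franke and J.~Schwermer, \emph{A decomposition of spaces of automorphic forms,
and the Eisenstein cohomology of arithmetic groups}, Math. Ann. 311 (1998),
765--790.

\bibitem{harder}
G.~Harder, \emph{Harish-Chandra modules over $\ZZ$}, arXiv:1407.0574.

\bibitem{hayfil}
T.~Hayashi, \emph{Filtrations on the globalization of twisted D-modules over
Dedekind schemes}, arXiv:2205.07539.

\bibitem{hayrat}
T.~Hayashi, \emph{Rationality patterns}, arXiv:2505.07151.

\bibitem{hj}
T.~Hayashi and F.~Januszewski, \emph{Families of twisted $\mathcal D$-modules and
arithmetic models of Harish-Chandra modules}, arXiv:1808.10709.

\bibitem{hs}
H.~Hecht and W.~Schmid, \emph{Characters, asymptotics and $\mathfrak n$-homology
of Harish-Chandra modules}, Acta Math. 151 (1983), 49--151.

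\bibitem{js}
H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of
automorphic forms II}, Amer. J. Math. 103 (1981), 777--815.

\bibitem{janrat}
F.~Januszewski, \emph{Rational structures on automorphic representations}, Math.
Ann. 370 (2018), 1805--1881.

\bibitem{jan}
F.~Januszewski, \emph{Locally algebraic representations and integral structures on
the cohomology of arithmetic groups}, arXiv:2404.03955.

\bibitem{knapp}
A.~W.~Knapp, \emph{Local Langlands correspondence: the Archimedean case}, in:
Motives, Proc. Sympos. Pure Math. 55, Part 2, Amer. Math. Soc., 1994, 393--410.

\bibitem{raghuram}
A.~Raghuram, \emph{Critical values of Rankin--Selberg $L$-functions for
$\GL_n\times\GL_{n-1}$ and the symmetric cube $L$-functions for $\GL_2$}, Forum
Math. 28 (2016), 457--489.

\bibitem{shalika}
J.~Shalika, \emph{The multiplicity one theorem for $\GL_n$}, Ann. of Math. (2) 100
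(1974), 171--193.

\bibitem{steinberg}
R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\end{thebibliography}

\end{document}
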